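\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\less{\lesssim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Bilinear T(b) Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hart's bilinear Tb theorem for para-accretive functions. An explicit formula produces smooth martingale differences adapted to a para-accretive function. With these, the theorem follows from an estimate on a single cube, one $L^2$ square function bound, and Carleson's lemma. No reproducing formula, paraproduct construction, random dyadic grid, or earlier T1 or Tb theorem is used.
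\end{abstract}

\maketitle

\section{Introduction}

The T1 theorem of David-Journ\'e \cite{DJ} decides whether a singular integral is bounded by testing it on the constant function. McIntosh-Meyer \cite{McM} and David-Journ\'e-Semmes \cite{DJS} showed that the constant may be replaced by accretive, and more generally para-accretive, functions. Multilinear T1 theorems are due to Christ-Journ\'e \cite{CJ} and Grafakos-Torres \cite{GT}; see also \cite{Hart1}. The bilinear Tb theorem was proved by Hart \cite[Theorem 1.1]{Hart2}, and our purpose is to give it a simpler proof. The terminology is recalled in Section 2.

\begin{theorem}\label{t:Tb}
Let $T$ be a bilinear singular integral operator associated to para-accretive functions $b_0,b_1,b_2$ on $\R^n$. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ has a bounded extension from $L^{p_1}\times L^{p_2}$ into $L^p$ whenever $1<p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$.
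\item[(ii)] $M_{b_0}T(M_{b_1}\,\cdot\,,M_{b_2}\,\cdot\,)$ has the weak boundedness property, and
\[
M_{b_0}T(b_1,b_2),\ M_{b_1}T^{*1}(b_0,b_2),\ M_{b_2}T^{*2}(b_1,b_0)\in BMO.
\]
\end{itemize}
\end{theorem}

The proof in \cite{Hart2} starts from the para-accretive Littlewood-Paley theory of \cite{DJS} and the reproducing formula of Han \cite{Han}. It first treats the case in which the three $BMO$ functions vanish, by almost orthogonality among four scales and the vector-valued maximal inequality. It then constructs paraproducts, shows that they are Calder\'on-Zygmund operators, and computes their action on the $b_i$ by proving that the reproducing formula converges in $H^1$. B\'enyi-Oh \cite{BO} deduced from Theorem \ref{t:Tb} a version with testing on bump functions. Martikainen-Vuorinen \cite{MV} proved a bilinear Tb theorem for non-homogeneous measures, with differently formulated hypotheses, using random dyadic grids, suppressed operators, and a good lambda argument.

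We prove the following inequality directly. Here $\M$ is the Hardy-Littlewood maximal operator and $\M_2f=(\M|f|^2)^{1/2}$.

\begin{theorem}\label{t:max}
Under condition (ii) of Theorem \ref{t:Tb}, for all $f_0,f_1,f_2\in C_0^\infty$,
\[
|\langle T(b_1f_1,b_2f_2),b_0f_0\rangle|\less\int_{\R^n}\M_2f_0\,\M_2f_1\,\M_2f_2.
\]
\end{theorem}

The only results quoted in its proof are Plancherel's theorem, the maximal theorem, and the John-Nirenberg inequality. It shows at once that $T$ maps $L^3\times L^3$ into $L^{3/2}$. The other exponents follow, as they do in \cite{Hart2}, from the standard theory \cite{GT} of operators already known to be bounded.

The simplification comes from one formula. If $\omega$ is a bump with $\int\omega b=1$, and $[f]=\int f\omega b$, then we replace a piece $\varphi f$ of $f$ by
\begin{equation}\label{idea}
[f]\,\varphi+\omega\int(f-[f])\,\varphi\,b.
\end{equation}
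This function is smooth, has the same integral against $b$ as $\varphi f$, equals $\varphi f$ when $f$ is constant, and is linear in $\varphi$. Comparing two consecutive scales therefore splits $f$ into smooth bumps $\Delta_Qf$, one for each dyadic cube, which have integral zero against $b$ and vanish for constant $f$. Both hypotheses in (ii) apply to such bumps as they stand. We never apply $T$ to bumps of widely different scales, and the $BMO$ terms are estimated together with the others.

Several ideas are borrowed. The $\Delta_Q$ are smooth substitutes for the adapted martingale differences of Coifman-Jones-Semmes \cite{CJS}. Approximate identities adapted to $b$ go back to \cite{DJS}, and correcting an integral with a fixed bump is familiar from atomic decompositions. The telescoping sum is the one in \cite{Hart2}. Replacing inputs by their averages is the method of Coifman-Meyer \cite{CM}, and Step 3 of Proposition \ref{p:square} adapts the argument of Semmes \cite{Se}. Taking a supremum over molecules comes from Wilson's intrinsic square function \cite{W}; it was used for T1 theorems in \cite{DWW,DGW}. Lemma \ref{l:Carleson} is a dyadic form of a tent space inequality in \cite{CMS}. What we add is the decomposition built from \eqref{idea} and the short route to Theorem \ref{t:Tb} that it allows.

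Section 2 contains the definitions. We prove the square function bound in Section 3, construct the $\Delta_Q$ in Section 4, and prove both theorems in Section 5.

\section{Definitions and Preliminaries}

\begin{definition}
A function $b$ is para-accretive if $b,b^{-1}\in L^\infty$ and, for some $c_0>0$, each cube $Q$ contains a cube $R$ with $|\int_Rb|\geq c_0|Q|$. Multiplication by $b$ is denoted by $M_b$.
\end{definition}

\subsection{Bilinear Singular Integrals and the Testing Conditions}

For $0<\delta\leq1$, let $C_0^\delta$ be the space of compactly supported functions for which the norm $\sup_{x\neq y}|f(x)-f(y)|/|x-y|^\delta$ is finite. For $x=(x_0,x_1,x_2)\in(\R^n)^3$ put $d(x)=\max_{i,j}|x_i-x_j|$.

\begin{definition}
A function $K$ on $\{d>0\}$ is a standard kernel if, for some $0<\gamma\leq1$,
\begin{equation}\label{kernel}
|K(x)|\less d(x)^{-2n},\qquad |K(x)-K(x')|\less|x-x'|^\gamma d(x)^{-2n-\gamma}
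\end{equation}
whenever $x,x'$ differ in only one of the three variables and $|x-x'|<d(x)/4$. (By the first bound, $1/4$ may be increased to any number below $1$.) A bilinear map $T:b_1C_0^\delta\times b_2C_0^\delta\to(b_0C_0^\delta)'$ is a singular integral operator associated to $b_0,b_1,b_2$ if the form
\[
\Lambda(f_0,f_1,f_2)=\langle T(b_1f_1,b_2f_2),b_0f_0\rangle
\]
is separately continuous on $C_0^\delta$ and there is a standard kernel $K$ with
\begin{equation}\label{rep}
\Lambda(f_0,f_1,f_2)=\int_{\R^{3n}}K(x)\prod_{i=0}^2b_i(x_i)f_i(x_i)\,dx\qquad\text{when }\bigcap_{i=0}^2\supp f_i=\emptyset.
\end{equation}
\end{definition}

\begin{definition}
The weak boundedness property in (ii) means that, for some integer $m\geq1$, we have $|\Lambda(\psi_0,\psi_1,\psi_2)|\less r^n$ whenever the $\psi_i\in C_0^\infty$ are supported in one ball of radius $r$ and $r^{|a|}|\partial^a\psi_i|\leq1$ for $|a|\leq m$.
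\end{definition}

\begin{definition}
A family of cutoffs is a uniformly bounded family $\eta_r\in C_0^\infty$, defined for large $r$, with $\eta_r=1$ on $B(0,r)$ and $\supp\eta_r\subset B(0,2r)$. The condition $M_{b_0}T(b_1,b_2)\in BMO$ means that there is $\beta_0\in BMO$ such that
\begin{equation}\label{bmo}
\lim_{r\to\infty}\Lambda(\psi,\eta_r^1,\eta_r^2)=\int\beta_0\,\psi\,b_0\qquad\text{for all }\psi\in C_0^\infty\text{ with }\int\psi b_0=0,
\end{equation}
where $\eta_r^1,\eta_r^2$ are families of cutoffs. The conditions on $T^{*1}$ and $T^{*2}$ are obtained by exchanging the index $0$ with $1$ and with $2$.
\end{definition}

The choice of cutoffs in \eqref{bmo} is irrelevant. Indeed, the difference of two cutoffs vanishes on $B(0,r)$, so \eqref{rep} applies to it for large $r$. After subtracting $K(0,x_1,x_2)$ from the kernel, we see that it contributes $O(r^{-\gamma})$. Note that all the hypotheses are invariant under permutations of the indices $0,1,2$.

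\begin{remark}\label{r:extension}
An extension of $T$ is required to reproduce $\Lambda$ on $C_0^\infty$. By mollification and separate continuity, it then does so on $C_0^{\delta'}$ for $\delta<\delta'\leq1$. The proof in \cite{Hart2} also works with test functions smoother than $C_0^\delta$, and this is unavoidable. If $\delta<1$, $e$ is a unit vector, and $L(f)$ is a Banach limit of $j^\delta(f(e/j)-f(0))$, then $L(f_0)L(f_1)L(f_2)$ is a nonzero form with kernel $0$ that vanishes as soon as one $f_i$ is smooth.
\end{remark}

\subsection{Cubes, Bumps, and Molecules}

Implicit constants may depend on $n$, $m$, $\gamma$, the $b_i$, and the constants in the hypotheses on $T$. Let $\D_k$ be the family of dyadic cubes of side $2^{-k}$ and let $\D=\bigcup_k\D_k$. A cube $Q$ has center $x_Q$ and side $\ell(Q)$, and sums over cubes always run over dyadic cubes.

A \emph{bump of size $A$ on $Q$} is a function $\psi\in C_0^\infty$, supported in the concentric cube $3Q$, with $\ell(Q)^{|a|}|\partial^a\psi|\less A$ for $|a|\leq m$. A \emph{molecule on $Q$} is a continuously differentiable function $\theta$ with
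\[
|\theta(y)|+\ell(Q)|\nabla\theta(y)|\leq\Phi_Q(y):=\frac1{|Q|}\Big(1+\frac{|y-x_Q|}{\ell(Q)}\Big)^{-n-\gamma/2}.
\]
Neither notion includes cancellation. A bump of size $|Q|^{-1}$ on $Q$ is a bounded multiple of a molecule. Summing over dyadic annuli gives
\begin{equation}\label{maximal}
\int|f|\,\Phi_Q\less\inf_Q\M f.
\end{equation}

\section{A Square Function Estimate}

We begin with Carleson's lemma.

\begin{lemma}\label{l:Carleson}
Let $G,H\geq0$ be measurable, and suppose that the numbers $\mu_Q\geq0$ satisfy $\sum_{Q\subset R}\mu_Q\leq\int_RG$ for all $R\in\D$. Then $\sum_Q\mu_Q\inf_QH\leq\int GH$.
\end{lemma}

\begin{proof}
It suffices to sum over a finite family of cubes. For $t>0$, the maximal cubes of the family with $\inf_QH>t$ are disjoint subsets of $\{H>t\}$. Hence $\sum_{Q:\,\inf_QH>t}\mu_Q\leq\int_{\{H>t\}}G$. Integrate in $t$.
\end{proof}

In this section and the next, $b$ is a fixed para-accretive function. The condition on its integrals over cubes is used only in the following lemma.

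\begin{lemma}\label{l:omega}
For each $Q\in\D$ there is a bump $\omega_Q$ of size $|Q|^{-1}$, supported in $Q$, with $\int\omega_Qb=1$ and $|\int\omega_Q|\geq\|b\|_\infty^{-1}$.
\end{lemma}

\begin{proof}
Take a cube $R\subset Q$ with $|\int_Rb|\geq c_0|Q|$. Then $|R|\geq c_0|Q|/\|b\|_\infty$. By rescaling a fixed function, choose a smooth $\chi$ supported in $R$ with $0\leq\chi\leq1$ and $\int_R(1-\chi)\leq c_0|R|/(2\|b\|_\infty)$. Then $|\int\chi b|\geq c_0|Q|/2$, and $\omega_Q=\chi/\int\chi b$ has the stated properties.
\end{proof}

For $f\in L^2+L^\infty$ we define an average and an oscillation by
\[
[f]_Q^b=\int f\omega_Qb,\qquad
\alpha_Q^b(f)=\sup\Big\{\Big|\int f\theta b\Big|:\ \theta\text{ is a molecule on }Q,\ \int\theta b=0\Big\},
\]
and we drop the superscript when $b$ is understood. By \eqref{maximal}, $|[f]_Q|\less\inf_Q\M f$. For \emph{every} molecule $\theta$ on $Q$,
\begin{equation}\label{freeze}
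\Big|\int(f-[f]_Q)\,\theta\,b\Big|=\Big|\int f\Big(\theta-\omega_Q\int\theta b\Big)b\Big|\less\alpha_Q(f),
\end{equation}
because $\theta-\omega_Q\int\theta b$ is a bounded multiple of a molecule and has integral zero against $b$.

\begin{proposition}\label{p:square}
We have
\begin{align}
\sum_{Q}|Q|\,\alpha_Q^b(f)^2&\less\|f\|_2^2&&\text{for }f\in L^2,\label{global}\\
\sum_{Q\subset R}|Q|\,\alpha_Q^b(f)^2&\less|R|\inf_R(\M_2f)^2&&\text{for }f\in L^\infty,\ R\in\D.\label{local}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: \eqref{global} implies \eqref{local}.} The functional $\alpha_Q$ is subadditive, and \eqref{global} takes care of $f1_{3R}$. For $Q\subset R$ and $x\in R$,
\[
\alpha_Q(f1_{(3R)^c})\less\int_{(3R)^c}\frac{\ell(Q)^{\gamma/2}|f(y)|}{|y-x|^{n+\gamma/2}}\,dy\less\Big(\frac{\ell(Q)}{\ell(R)}\Big)^{\gamma/2}\M f(x).
\]
It remains to note that $\sum_{Q\subset R}|Q|(\ell(Q)/\ell(R))^\gamma\less|R|$ and $\M f\leq\M_2f$.

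\emph{Step 2: \eqref{global} holds for $b=1$.} Fix $k$ and write $f=u+\operatorname{div}V$, where
\[
\widehat u(\xi)=1_{|\xi|\leq2^k}\widehat f(\xi),\qquad\widehat V(\xi)=-i\xi|\xi|^{-2}1_{|\xi|>2^k}\widehat f(\xi).
\]
If $x\in Q\in\D_k$ and $\theta$ is a molecule on $Q$ with $\int\theta=0$, then
\[
\int f\theta=\int(u-u(x))\,\theta-\int V\cdot\nabla\theta.
\]
The Cauchy-Schwarz inequality gives
\[
\alpha_Q^1(f)^2\less\int\big(|u(x+h)-u(x)|^2+4^k|V(x+h)|^2\big)\frac{2^{kn}\,dh}{(1+2^k|h|)^{n+\gamma/2}}.
\]
Integrate over $x\in Q$ and sum over $Q\in\D_k$. By Plancherel's theorem and the bound $|e^{ih\cdot\xi}-1|^2\less(|h||\xi|)^{\gamma/4}$,
\[
\sum_{Q\in\D_k}|Q|\,\alpha_Q^1(f)^2\less\int|\widehat f(\xi)|^2\min\big(|2^{-k}\xi|^{\gamma/4},|2^{-k}\xi|^{-2}\big)\,d\xi.
\]
The sum of the minima over $k\in\Z$ is bounded uniformly in $\xi$.

\emph{Step 3: \eqref{global} holds for general $b$.} Let $\theta$ be a molecule on $Q$ with $\int\theta b=0$. Put $t=\int\theta/\int\omega_Q$ and $\rho=\theta-t\omega_Q$. By Lemma \ref{l:omega}, $\rho$ is a bounded multiple of a molecule, $\int\rho=0$, and $\int b\rho=-t$. Thus
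\[
\Big|\int f\theta b\Big|=\Big|\int bf\rho-[f]_Q\int b\rho\Big|\less\alpha_Q^1(bf)+\alpha_Q^1(b)\inf_Q\M f,
\]
and the right side bounds $\alpha_Q^b(f)$. By Steps 1 and 2, $\sum_{Q\subset R}|Q|\alpha_Q^1(b)^2\less|R|$. So Step 2 and Lemma \ref{l:Carleson}, with $G$ constant and $H=(\M f)^2$, give
\[
\sum_Q|Q|\,\alpha_Q^b(f)^2\less\|bf\|_2^2+\|\M f\|_2^2\less\|f\|_2^2.\qedhere
\]
\end{proof}

\section{Smooth Martingale Differences}

Fix smooth functions $\varphi_Q$, $Q\in\D$, obtained by translating and dilating one function, such that $\supp\varphi_Q\subset2Q$ and $\sum_{Q\in\D_k}\varphi_Q=1$ for each $k$. For $\varphi\in C_0^\infty$ and $f\in L^\infty$ let
\[
E_Q(\varphi,f)=[f]_Q\,\varphi+\omega_Q\int(f-[f]_Q)\,\varphi\,b.
\]
This expression is bilinear. Since $\int\omega_Qb=1$,
\begin{equation}\label{E}
E_Q(\varphi,1)=\varphi\qquad\text{and}\qquad\int E_Q(\varphi,f)\,b=\int\varphi fb.
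\end{equation}
Define
\[
S_kf=\sum_{Q\in\D_k}E_Q(\varphi_Q,f),
\]
and, for $Q\in\D_k$,
\[
\Delta_Qf=\Big(\sum_{P\in\D_{k+1}}E_P(\varphi_P\varphi_Q,f)\Big)-E_Q(\varphi_Q,f).
\]
All sums in this section are locally finite, and they are finite if $f$ has compact support.

\begin{proposition}\label{p:differences}
Let $k\in\Z$ and $f\in L^\infty$.
\begin{itemize}
\item[(a)] $S_{k+1}f-S_kf=\sum_{Q\in\D_k}\Delta_Qf$. Each $\Delta_Qf$ is a bump of size $\alpha_Q(f)$ on $Q$, and $\int b\,\Delta_Qf=0$.
\item[(b)] If $U$ is $S_k$ or $S_{k+1}$, then $U1=1$, and $U$ is a sum of boundedly many operators $f\mapsto\sum_{Q\in\D_k}\psi_Q\int f\theta_Qb$, where $\psi_Q$ and $\theta_Q$ are bumps on $Q$ of sizes $1$ and $|Q|^{-1}$.
\item[(c)] If $f\in C_0^\infty$ and $k\geq0$, then $f-S_kf$ is a sum of bumps of size $C_f2^{-k}$, one on each $Q\in\D_k$ such that $2Q$ meets $\supp f$.
\end{itemize}
\end{proposition}

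\begin{proof}
Let $Q\in\D_k$ and $P\in\D_{k+1}$. Then $\varphi_P\varphi_Q=0$ unless $P\subset3Q$. The identity
\[
E_Q(\varphi,f)=\varphi\int f\omega_Qb+\omega_Q\int f\Big(\varphi-\omega_Q\int\varphi b\Big)b
\]
and its analogue for $P$ show that each of $E_Q(\varphi_Q,\cdot)$ and $E_P(\varphi_P\varphi_Q,\cdot)$ is a sum of two operators
\begin{equation}\label{rankone}
f\mapsto\psi\int f\theta b,\qquad\psi,\theta\text{ bumps on }Q\text{ of sizes }1\text{ and }|Q|^{-1}.
\end{equation}
Linearity in $\varphi$ gives $S_{k+1}f=\sum_Q\sum_PE_P(\varphi_P\varphi_Q,f)$. Together with \eqref{E}, this proves (b) and the first identity in (a).

Next, \eqref{E} and $\sum_P\varphi_P=1$ give $\int b\,\Delta_Qf=0$ and $\Delta_Q1=0$. So $\Delta_Qf=\Delta_Q(f-[f]_Q)$. As $\Delta_Q$ is a sum of boundedly many operators \eqref{rankone}, the size claimed in (a) follows from \eqref{freeze}.

For (c), write
\[
f-S_kf=\sum_{Q\in\D_k}\Big(\varphi_Q(f-[f]_Q)-\omega_Q\int(f-[f]_Q)\,\varphi_Q\,b\Big).
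\]
For $x\in2Q$ we have $|f(x)-[f]_Q|=|\int(f(x)-f)\omega_Qb|\leq C_f2^{-k}$. Also $2^{-k|a|}|\partial^af|\leq C_f2^{-k}$ for $1\leq|a|\leq m$. The Leibniz rule finishes the proof.
\end{proof}

\section{Singular Integral Operators}

We assume condition (ii) until the proof of necessity at the end. When $S_k$, $\Delta_Q$, $[\,\cdot\,]_Q$ or $\alpha_Q$ is applied to $f_i$, it is formed with $b=b_i$.

\subsection{Two Consequences of Weak Boundedness}

\begin{lemma}\label{l:bumps}
Let $\psi_i$ be a bump of size $1$ on $Q_i\in\D_k$ for $i=0,1,2$, and let $D=1+2^kd(x_{Q_0},x_{Q_1},x_{Q_2})$. Then $|\Lambda(\psi_0,\psi_1,\psi_2)|\less2^{-kn}D^{-2n}$. If $\int\psi_0b_0=0$, the bound improves to $2^{-kn}D^{-2n-\gamma}$.
\end{lemma}

\begin{proof}
If $D\leq20\sqrt n$, the three supports lie in a ball of radius comparable to $2^{-k}$, and weak boundedness applies. Otherwise $d(x)\geq2^{-k}D/2$ on the product of the supports, a set of measure $O(2^{-3kn})$. Then \eqref{rep} and the first bound in \eqref{kernel} give the first claim. If $\int\psi_0b_0=0$, subtract $K(x_{Q_0},x_1,x_2)$ from the kernel and use the second bound.
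\end{proof}

\begin{lemma}\label{l:limits}
For $f_0,f_1,f_2\in C_0^\infty$, the numbers $\Lambda_k=\Lambda(S_kf_0,S_kf_1,S_kf_2)$ tend to $0$ as $k\to-\infty$ and to $\Lambda(f_0,f_1,f_2)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on the $f_i$. For $k\leq0$, Proposition \ref{p:differences}(b) shows that $S_kf_i$ is a sum of $O(1)$ bumps of size $2^{kn}$ on cubes of $\D_k$. By Lemma \ref{l:bumps}, $\Lambda_k=O(2^{2kn})$.

For $k\geq1$, by Proposition \ref{p:differences}(b),(c), each of $f_i=\sum_Q\varphi_Qf_i$, $S_kf_i$, and $2^k(f_i-S_kf_i)$ is a sum of bumps of size $1$, one on each cube of $\D_k$ in a fixed bounded set. There are $O(2^{kn})$ such cubes. By Lemma \ref{l:bumps}, the value of $\Lambda$ on any three such sums is at most a constant times
\[
2^{kn}\sum_{j\in\Z^{2n},\ |j|\less2^k}2^{-kn}(1+|j|)^{-2n}\less k.
\]
Replacing $f_i$ by $S_kf_i$ one index at a time gives $\Lambda(f_0,f_1,f_2)-\Lambda_k=O(k2^{-k})$.
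\end{proof}

\subsection{The Estimate on One Cube}

\begin{proposition}\label{p:onecube}
Let $\psi$ be a bump of size $A$ on $Q\in\D_k$ with $\int\psi b_0=0$. For $i=1,2$, let $f_i\in C_0^\infty$ and let $U_i$ be $S_k$ or $S_{k+1}$, formed with $b_i$. Then
\begin{multline*}
\Big|\Lambda(\psi,U_1f_1,U_2f_2)-[f_1]_Q[f_2]_Q\int\beta_0\psi b_0\Big|\\
\less A|Q|\Big(\alpha_Q(f_1)\inf_Q\M f_2+\alpha_Q(f_2)\inf_Q\M f_1\Big).
\end{multline*}
\end{proposition}

\begin{proof}
We may take $A=1$. For bounded, compactly supported $g_1,g_2$, Proposition \ref{p:differences}(b) expands each $U_ig_i$ as a finite sum. By trilinearity, $\Lambda(\psi,U_1g_1,U_2g_2)$ equals
\[
F(g_1,g_2):=\iint\Theta(y,z)\,(g_1b_1)(y)\,(g_2b_2)(z)\,dy\,dz,
\]
where $\Theta$ is a sum of boundedly many functions of the form
\[
\sum_{P,R\in\D_k}\Lambda(\psi,\psi_P^1,\psi_R^2)\,\theta_P^1(y)\,\theta_R^2(z).
\]
Only the boundedly many pairs with $y\in3P$ and $z\in3R$ contribute at $(y,z)$. Hence Lemma \ref{l:bumps} gives
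\begin{equation}\label{Theta}
\begin{split}
|\Theta(y,z)|+\ell(Q)|\nabla\Theta(y,z)|&\less|Q|^{-1}\big(1+2^k|y-x_Q|+2^k|z-x_Q|\big)^{-2n-\gamma}\\
&\leq|Q|\,\Phi_Q(y)\,\Phi_Q(z).
\end{split}
\end{equation}
In particular $F$ is defined on $L^\infty\times L^\infty$.

Let $\chi_r=1_{B(0,3r/2)}$. By Proposition \ref{p:differences}(b), $U_i$ is bounded on $L^\infty$, $U_i1=1$, and $U_ig(x)$ depends only on the values of $g$ within distance $O(2^{-k})$ of $x$. So $U_i\chi_r$ is a family of cutoffs. By dominated convergence and \eqref{bmo},
\[
F(1,1)=\lim_{r\to\infty}\Lambda(\psi,U_1\chi_r,U_2\chi_r)=\int\beta_0\psi b_0.
\]
The difference to be estimated is therefore
\[
F(f_1-[f_1]_Q,\,f_2)+[f_1]_Q\,F(1,\,f_2-[f_2]_Q).
\]
For fixed $z$, \eqref{Theta} says that $\Theta(\cdot,z)$ is $O(|Q|\Phi_Q(z))$ times a molecule on $Q$. Using \eqref{freeze} in $y$ and then \eqref{maximal} in $z$, we bound the first term by a multiple of $|Q|\alpha_Q(f_1)\inf_Q\M f_2$. With $y$ and $z$ exchanged, the same argument gives $|F(1,f_2-[f_2]_Q)|\less|Q|\alpha_Q(f_2)$. Finally, $|[f_1]_Q|\less\inf_Q\M f_1$.
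\end{proof}

\subsection{The Bilinear T(b) Theorem}

\begin{proof}[Proof of Theorem \ref{t:max}]
By Lemma \ref{l:limits}, $|\Lambda(f_0,f_1,f_2)|\leq\sum_k|\Lambda_{k+1}-\Lambda_k|$. By Proposition \ref{p:differences}(a),
\begin{multline*}
\Lambda_{k+1}-\Lambda_k=\sum_{Q\in\D_k}\Big(\Lambda(\Delta_Qf_0,S_{k+1}f_1,S_{k+1}f_2)\\
+\Lambda(S_kf_0,\Delta_Qf_1,S_{k+1}f_2)+\Lambda(S_kf_0,S_kf_1,\Delta_Qf_2)\Big).
\end{multline*}
The hypotheses are symmetric, and Proposition \ref{p:onecube} allows either $S_k$ or $S_{k+1}$. So it suffices to treat the first of the three terms. We apply that proposition with $\psi=\Delta_Qf_0$ and $A=\alpha_Q(f_0)$, as Proposition \ref{p:differences}(a) permits. The total contribution is at most a constant times
\begin{equation}\label{three}
\sum_Q\mu_Q^0\inf_Q(\M f_1\,\M f_2)+\sum_Q\mu_Q^1\inf_Q\M f_2+\sum_Q\mu_Q^2\inf_Q\M f_1,
\end{equation}
where
\[
\mu_Q^0=\Big|\int\beta_0\,b_0\,\Delta_Qf_0\Big|,\qquad\mu_Q^i=|Q|\,\alpha_Q(f_0)\,\alpha_Q(f_i)\quad(i=1,2).
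\]

Fix $R\in\D$. The Cauchy-Schwarz inequality and \eqref{local} give
\[
\sum_{Q\subset R}\mu_Q^i\less\int_R\M_2f_0\,\M_2f_i\qquad(i=1,2).
\]
Let $g=(\beta_0-c)1_{3R}$, where $c$ is the mean of $\beta_0$ on $3R$. By the John-Nirenberg inequality, $\|g\|_2^2\less|R|$. For $Q\subset R$, Proposition \ref{p:differences}(a) and the definition of $\alpha_Q$ give
\[
\mu_Q^0=\Big|\int g\,b_0\,\Delta_Qf_0\Big|\less|Q|\,\alpha_Q(f_0)\,\alpha_Q^{b_0}(g).
\]
Using Cauchy-Schwarz again, with \eqref{local} for $f_0$ and \eqref{global} for $g$, we get
\[
\sum_{Q\subset R}\mu_Q^0\less\int_R\M_2f_0.
\]
Lemma \ref{l:Carleson} now bounds each sum in \eqref{three} by a multiple of $\int\M_2f_0\,\M_2f_1\,\M_2f_2$.
\end{proof}

To change exponents we quote a special case of \cite[Theorem 3]{GT}.

\begin{theorem}[Grafakos-Torres]\label{t:GT}
Let $T:L^3\times L^3\to L^{3/2}$ be bounded and bilinear. Suppose that, for a standard kernel $K$ and all bounded, compactly supported $g_1,g_2$,
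\begin{equation}\label{rep2}
T(g_1,g_2)(x)=\iint K(x,y,z)g_1(y)g_2(z)\,dy\,dz
\end{equation}
for almost every $x\notin\supp g_1\cap\supp g_2$. Then $\|T(g_1,g_2)\|_p\leq C_{p_1,p_2}\|g_1\|_{p_1}\|g_2\|_{p_2}$ for all such $g_1,g_2$, whenever $1<p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:Tb}]
First we observe that any bounded extension $T:L^3\times L^3\to L^{3/2}$ satisfies \eqref{rep2}. Let $g_0,g_1,g_2$ be bounded functions whose supports are compact and have no common point. Apply \eqref{rep} to mollifications of $g_i/b_i$, and pass to the limit in $L^3$. This is legitimate because $K$ is bounded near the product of the supports, and it gives \eqref{rep2} tested against $g_0$.

Assume (ii). Since $\M_2$ is bounded on $L^3$, Theorem \ref{t:max} and H\"older's inequality give $|\Lambda(f_0,f_1,f_2)|\less\prod_i\|f_i\|_3$. As $b_i,b_i^{-1}\in L^\infty$, the spaces $b_iC_0^\infty$ are dense in $L^3$, and $T$ extends boundedly from $L^3\times L^3$ into $L^{3/2}$. Theorem \ref{t:GT} gives (i).

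The converse is classical, and we recall the argument. Assume (i), so that $\Lambda$ is bounded on $L^3\times L^3\times L^3$. Weak boundedness is immediate. Let $h_r=T(b_1\eta_r^1,b_2\eta_r^2)$, and let $B$ be a ball with center $w$. For large $r$, \eqref{rep2} shows that almost everywhere on $B$ the function $h_r(x)$ differs by a constant from
\[
T(b_11_{5B},b_21_{5B})(x)+\iint_{(5B\times5B)^c}\big(K(x,y,z)-K(w,y,z)\big)(b_1\eta_r^1)(y)(b_2\eta_r^2)(z)\,dy\,dz.
\]
The first term has $L^1(B)$ norm $O(|B|)$ by H\"older's inequality. By \eqref{kernel}, the second is $O(1)$ and converges uniformly on $B$ as $r\to\infty$. Hence $h_r$, minus its mean on $B(0,1)$, converges in $L^1_{\mathrm{loc}}$ to a function $\beta_0\in BMO$. This gives \eqref{bmo} for $\psi\in C_0^\infty$, and equally for $\psi$ in any class $C_0^\delta$ on which the extension reproduces $\Lambda$. The other two conditions follow by symmetry.
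\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} \'A. B\'enyi and T. Oh, \emph{Linear and bilinear $T(b)$ theorems \`a la Stein}, arXiv:1502.02260.

\bibitem{CJ} M. Christ and J.-L. Journ\'e, \emph{Polynomial growth estimates for multilinear singular integral operators}, Acta Math. \textbf{159} (1987), 51--80.

\bibitem{CJS} R. R. Coifman, P. W. Jones, and S. Semmes, \emph{Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J. Amer. Math. Soc. \textbf{2} (1989), 553--564.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{A simple proof of a theorem by G. David and J.-L. Journ\'e on singular integral operators}, Probability Theory and Harmonic Analysis, Dekker, New York, 1986, 61--65.

\bibitem{CMS} R. R. Coifman, Y. Meyer, and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

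\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on-Zygmund operators}, Ann. of Math. (2) \textbf{120} (1984), 371--397.

\bibitem{DJS} G. David, J.-L. Journ\'e, and S. Semmes, \emph{Op\'erateurs de Calder\'on-Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 4, 1--56.

\bibitem{DGW} F. Di Plinio, A. W. Green, and B. D. Wick, \emph{Bilinear wavelet representation of Calder\'on-Zygmund forms}, arXiv:2106.05604.

\bibitem{DWW} F. Di Plinio, B. D. Wick, and T. Williams, \emph{Wavelet representation of singular integral operators}, arXiv:2009.01212.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on-Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{Han} Y.-S. Han, \emph{Calder\'on-type reproducing formula and the $Tb$ theorem}, Rev. Mat. Iberoamericana \textbf{10} (1994), 51--91.

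\bibitem{Hart1} J. Hart, \emph{A new proof of the bilinear $T(1)$ theorem}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3169--3181.

\bibitem{Hart2} J. Hart, \emph{A bilinear $T(b)$ theorem for singular integral operators}, arXiv:1306.0385.

\bibitem{MV} H. Martikainen and E. Vuorinen, \emph{Dyadic-probabilistic methods in bilinear analysis}, arXiv:1609.01706.

\bibitem{McM} A. McIntosh and Y. Meyer, \emph{Alg\`ebres d'op\'erateurs d\'efinis par des int\'egrales singuli\`eres}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 395--397.

\bibitem{Se} S. Semmes, \emph{Square function estimates and the $T(b)$ theorem}, Proc. Amer. Math. Soc. \textbf{110} (1990), 721--726.

\bibitem{W} M. Wilson, \emph{The intrinsic square function}, Rev. Mat. Iberoam. \textbf{23} (2007), 771--791.

\end{thebibliography}

\end{document}
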